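# Non-Fock representations and the duals of groups with free subgroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every countable group with a nonabelian free subgroup is representation universal in the sense of Thomas: its unitary dual is Borel isomorphic to that of the free group. In fact, its unitary representations contain those of any separable $C^*$-algebra as a full subcategory. It follows that countably infinite linear groups have exactly three unitary duals. The proof uses the dyadic model of non-Fock spinors, which also yields universal groups of finite exponent.

**Table of contents**

1. Introduction
2. Dyadic representations
3. Haar measure versus Fock measure
4. Marked fibers and rigidity
5. Groups with free subgroups
6. The three duals of linear groups
7. Lamplighters and Burnside groups

## 1. Introduction

Let $G$ be a countable group and let $\hat G$ be its unitary dual, the quotient of the standard Borel space $\mathrm{Irr}(G)$ of irreducible unitary representations by unitary equivalence. We use the same notation for separable $C^*$-algebras. Write $\hat A\le\hat B$ if some Borel map $\mathrm{Irr}(A)\to\mathrm{Irr}(B)$ induces an injection $\hat A\to\hat B$. Two duals are *Borel isomorphic* if there is a bijection between them induced, in both directions, by Borel maps. Here we determine $\hat G$ up to Borel isomorphism whenever $G$ contains the free group $F_2$.

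By the theorems of Glimm and Thoma [G], [Th], $\hat G$ is standard only for virtually abelian $G$. Otherwise it cannot even be classified by countable structures [Hj], [KLP], [F]. Building on Elliott [E], Thomas [T] showed that the remaining amenable groups all have the same dual. It is the dual of the CAR algebra, that is, the space of irreducible infinite-dimensional spinors. Lupini's recent solution of Dixmier's problem [L] shows that some duals are strictly larger.

At the other end, Thomas calls $G$ *representation universal* if $\hat H\le\hat G$ for every countable group $H$, and proves that $F_2$ has this property. The problem is to find which other groups do. Universality obviously passes from a quotient of $G$ to $G$. For subgroups there is no such argument, since induction may destroy both irreducibility and inequivalence. To our knowledge it has remained open whether a free subgroup suffices. We show that it does, in a stronger form.

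All Hilbert spaces will be complex and separable, and all representations unitary or nondegenerate. Let $A$ and $B$ be countable groups or separable $C^*$-algebras. We write $A\prec B$ if there are a Hilbert space $\mathcal E\ne0$ and a rule assigning to each representation $\sigma$ of $A$ on a space $K$ a representation $\Pi_\sigma$ of $B$ on $\mathcal E\otimes K$, such that
$$\mathrm{Hom}_B(\Pi_\sigma,\Pi_{\sigma'})=1\otimes \mathrm{Hom}_A(\sigma,\sigma'). \tag{1.1}$$
Here Hom denotes bounded intertwiners. For fixed $K$, the rule must be continuous for pointwise strong convergence. The relation $\prec$ is transitive and implies $\hat A\le\hat B$. Call $G$ *wild* if $A\prec G$ for every $A$. This is a variant, allowing $\dim\mathcal E=\infty$, of the $*$-wildness of Kruglyak and Samoilenko (see [OS]). Our main result, Theorem 5.3, is that

*every countable group containing $F_2$ is wild, and hence representation universal.*

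Thus $F_2$, $SL_3(\mathbb Z)$ and Thompson's simple group $V$ have the same dual. By the Tits alternative, *the dual of a countably infinite linear group is that of exactly one of $\mathbb Z$, the integer Heisenberg group, and $F_2$.* Moreover, *a group containing $F_2$ generates, in a suitable representation, any prescribed properly infinite von Neumann algebra with separable predual.*

The method comes from the work of Galina, Kaplan and Saal [GKS]. Following Gårding and Wightman [GW], they realize spinors as vector-valued functions on $X=\mathbb Z_2^\infty$, acted on by coordinate flips twisted by a cocycle. They find the real structures by showing that these act fiber by fiber, up to a transformation of $X$, and then appealing to ergodicity. The outcome depends on whether the measure on $X$ is discrete, as in the Fock case.

We take cocycles with values in a free group and apply that reasoning to the operators which arise when such a representation is induced from a subgroup $M$ to $G$. For Haar measure these operators are so constrained that each would allow us to enlarge $M$. A maximal choice of $M$ therefore excludes them. The model for this last step is Mackey's commensurator criterion for irreducibility [M], which in general requires the inducing representation to be finite-dimensional [BC].

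A free subgroup is not necessary. In §7 we show that $\mathbb Z_2\wr\Gamma$ is wild exactly when $\Gamma$ is nonamenable. We do not decide whether every nonamenable group is wild, or universal.

## 2. Dyadic representations

Let $\mu$ be the Haar probability measure of $X=\mathbb Z_2^\infty$, and let $P=F_3$. Denote by $\mathcal W$ the group of pairs $w=(c,g)$, where $c:X\to P$ is measurable and $g$ is a nonsingular automorphism of $(X,\mu)$, both taken modulo null sets. The product is
$$(c,g)(c',g')=\big(c\cdot(c'\circ g^{-1}),\,gg'\big).$$
We abbreviate $(c,1)$ to $c$ and $(1,g)$ to $g$. A representation $\rho$ of $P$ on $K_\rho\neq0$ defines one of $\mathcal W$ on $L^2(X;K_\rho)$ by the Gårding–Wightman formula
$$V_\rho(w)\xi(x)=\rho(c(x))\,\sqrt{\frac{d g_*\mu}{d\mu}(x)}\ \xi(g^{-1}x). \tag{2.1}$$
The Radon–Nikodym derivative equals $1$ a.e. on the fixed set of $g$. Hence every function in the range of $V_\rho(w)-1$ vanishes outside
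$$\operatorname{supp}w=\{x:\ gx\ne x\ \text{ or }\ c(x)\ne1\}.$$

An operator given by a finite sum $T\xi(x)=\sum_i b_i(x)\xi(g_i^{-1}x)$ has a *diagonal part*
$$\delta(T)(x)=\sum_{i:\ g_ix=x}b_i(x).$$
It is determined a.e. by $T$. Indeed, for almost every $x$ we can evaluate $T(1_Cv)$ at $x$ simultaneously for all cylinders $C$ and all $v$ in a countable dense set. It then suffices to take a small enough $C$ containing $x$. In particular,
$$\delta(V_\rho(w))(x)=\begin{cases}\rho(c(x))&\text{if }gx=x,\\ 0&\text{otherwise.}\end{cases} \tag{2.2}$$
So $V_\rho(w)$ is decomposable (acts fiber by fiber) only when $g=1$, and $V_\rho$ is faithful if $\rho$ is.

We now enlarge the group of coordinate flips. Let $S_n$ be the group of all permutations of $\mathbb Z_2^n$, acting on the first $n$ coordinates of $X$, and let $S=\bigcup_n S_n$. For a nonempty clopen set $U$, let $S_U$ consist of the elements of $S$ fixing $X\setminus U$ pointwise. For large $n$, $S_U\cap S_n$ is the symmetric group of the cylinders of length $n$ in $U$, and its elements become even at the next level. Therefore $S_U$ is an infinite simple group, and it acts ergodically on $U$.

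Set
$$D_U=\big\langle\, cS_Uc^{-1}:\ c:X\to P\text{ locally constant}\,\big\rangle,\qquad D=D_X.$$
These are countable subgroups of $\mathcal W$, and the elements of $D_U$ are supported in $U$. They have the following properties.

**(a)** *$D_U$ has no proper subgroup of finite index.* It is generated by infinite simple groups.

**(b)** *For every $\varepsilon>0$, the groups $D_U$ with $\mu(U)<\varepsilon$ generate $D$.* This holds because $S_n$ is generated by transpositions, each supported on a set of measure $2^{1-n}$.

**(c)** *For every $p\in P$, $D$ contains the function $d_p$ equal to $p$ where $x_1=1$ and to $p^{-1}$ where $x_1=0$.* Indeed $d_p=csc^{-1}s^{-1}$, where $s$ flips the first coordinate and $c(x)=p^{x_1}$.

**Lemma 2.3.** *Suppose that $\rho$ has no nonzero invariant vector. Then the vectors fixed by $V_\rho(D_U)$ are exactly those vanishing on $U$, and*
$$V_\rho(D)'=V_\rho(\mathcal W)'=1\otimes\rho(P)'.$$

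*Proof.* Vectors vanishing on $U$ are fixed. Conversely, if $\xi$ is fixed, then $\rho(c)^{-1}\xi$ is constant on $U$ for every locally constant $c$. Taking $c=1$ shows that $\xi$ has a constant value $v$ on $U$. Taking $c=p$ on a nonempty proper clopen subset of $U$, and $c=1$ elsewhere, gives $\rho(p)v=v$. Hence $v=0$.

An operator commuting with $V_\rho(D)$ therefore commutes with multiplication by every $1_U$, so it is decomposable. Its fibers are a.e. constant by ergodicity of $S$, and they commute with $\rho(P)$ by (c). Finally, $1\otimes\rho(P)'$ commutes with all the operators (2.1). ∎

This use of subgroups with small support is familiar from the study of Koopman representations; see [DG].

## 3. Haar measure versus Fock measure

On the group $D$, formula (2.1) also makes sense for the Fock measure, the counting measure on finitely supported sequences. In that case the projection onto the fiber over $0$ has infinitely many conjugates, and they add up to $1$. The representation is induced from the stabilizer of $0$.

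For Haar measure no such family exists, even if projections are replaced by positive operators. This will substitute for finite-dimensionality in Mackey's criterion.

**Theorem 3.1.** *Suppose that $\rho$ has no nonzero invariant vector. Let $E\ge0$ be a bounded operator on $L^2(X;K_\rho)$ whose distinct conjugates under $V_\rho(D)$ have bounded sum. Then $E$ commutes with $V_\rho(\mathcal W)$.*

*Proof.* We may assume that the range of $E$ contains a vector $\eta\ne0$. Put $\varepsilon=\mu\{x:\eta(x)\ne0\}$.

Suppose that $V_\rho(D_U)$ does not commute with $E$. By (a), $E$ has infinitely many conjugates $E'$ under this group. If $\xi$ vanishes on $U$, all of them satisfy
$$\langle E'\xi,\xi\rangle=\langle E\xi,\xi\rangle .$$
Their sum is bounded, so $E\xi=0$. The range of $E$ is therefore contained in $L^2(U;K_\rho)$, and $\mu(U)\ge\varepsilon$.

Thus $E$ commutes with $V_\rho(D_U)$ whenever $\mu(U)<\varepsilon$. The conclusion follows from (b) and Lemma 2.3. ∎

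## 4. Marked fibers and rigidity

Fix a surjection $q:P\to F_2$ killing one free generator, and let $N$ be its kernel. We shall put an arbitrary representation of $F_2$ in the fibers, together with a two-dimensional mark that detects outer automorphisms of $P$.

Horowitz [H] proved the following: if $n\ge3$ and $\alpha\in\mathrm{Aut}(F_n)$ satisfies $\operatorname{tr}r(\alpha(p))=\operatorname{tr}r(p)$ for all $p\in F_n$ and all homomorphisms $r:F_n\to SL_2(\mathbb C)$, then $\alpha$ is inner.

Since $SU(2)$ is Zariski dense in $SL_2(\mathbb C)$, for each non-inner $\alpha\in\mathrm{Aut}(P)$ there is a $p$ such that
$$\big(\operatorname{tr}\tau(\alpha(p))-\operatorname{tr}\tau(p)\big)\big(\operatorname{tr}\tau(\alpha(p))+\operatorname{tr}\tau(p)\big)$$
is a nonzero real analytic function of $\tau\in\mathrm{Hom}(P,SU(2))=SU(2)^3$. (The second factor equals $4$ at the trivial homomorphism.) Its zero set is null, and there are only countably many $\alpha$. Likewise almost every $\tau$ is injective, because $SU(2)$ contains $F_3$. We can therefore fix an injective $\tau:P\to SU(2)$ such that, for $\alpha\in\mathrm{Aut}(P)$,
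$$\big(\operatorname{tr}\tau(\alpha(p))\big)^2=\big(\operatorname{tr}\tau(p)\big)^2\ \text{ for all }p\quad\Longrightarrow\quad\alpha\text{ is inner}. \tag{4.1}$$

The image of $\tau$ is dense, since proper closed subgroups of $SU(2)$ are virtually abelian. So is the image of any nontrivial normal subgroup of $P$, its closure being an infinite normal subgroup of $SU(2)$.

We call a representation of $P$ *marked* if it has the form
$$\rho=\tau\otimes(\sigma\circ q),$$
where $\sigma$ is a nonzero, possibly reducible, representation of $F_2$.

**Lemma 4.2.** *Let $\rho=\tau\otimes(\sigma\circ q)$ and $\rho'$ be marked.*

1. *$\rho$ has no nonzero invariant vector, and $\rho(P)'=1\otimes\sigma(F_2)'$.*
2. *$\rho(p)$ is scalar only for $p=1$.*
3. *If $\alpha\in\mathrm{Aut}(P)$ and $\rho\cong\rho'\circ\alpha$, then $\alpha$ is inner.*

*Proof.* The first assertion holds because $\rho|_N=\tau|_N\otimes1$ and $\tau|_N$ is irreducible. If $\rho(p)$ is scalar, then $\tau(p)=\pm1$, so $p^2=1$ and $p=1$.

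For the third, let $N_1=N\cap\alpha^{-1}(N)$. This normal subgroup is nontrivial. Otherwise $N$ and $\alpha^{-1}(N)$ would commute, although both have dense image under $\tau$. On $N_1$, the representations $\rho$ and $\rho'\circ\alpha$ are multiples of the irreducible representations $\tau$ and $\tau\circ\alpha$. Hence there is $u\in U(2)$ with
$$\tau(\alpha(n))=u\tau(n)u^*\qquad(n\in N_1).$$
Applying this to $pnp^{-1}$ shows that $\tau(p)^{-1}u^*\tau(\alpha(p))u$ commutes with $\tau(N_1)$. It has determinant $1$, so it equals $\pm1$. Now use (4.1). ∎

With marked fibers, supports can be recognized from the operators alone, as in the theorems of Lamperti and Dye on spatial implementation.

**Lemma 4.3.** *Let $\rho$ be marked and let $w_1,w_2\in\mathcal W$. If $V_\rho(w_1)-1$ and $V_\rho(w_2)-1$ have orthogonal ranges, then $\operatorname{supp}w_1\cap\operatorname{supp}w_2$ is null.*

*Proof.* Write $w_i=(c_i,g_i)$ and $W_i=V_\rho(w_i)$. The orthogonal complement of the range of $W_i-1$ is its kernel. Hence
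$$W_1W_2+1=W_1+W_2=W_2W_1+1.$$
We compare diagonal parts at almost every $x$, using (2.2).

If both $g_i$ move $x$, then $\delta(W_1W_2)(x)=-1$. This contradicts Lemma 4.2(2).

If $g_1$ moves $x$ and $g_2$ fixes it, then $g_1g_2$ moves $x$. We get $\rho(c_2(x))=1$, so $x\notin\operatorname{supp}w_2$. The opposite case is symmetric.

If both fix $x$, then the elements $p_i=c_i(x)$ commute and
$$(\rho(p_1)-1)(\rho(p_2)-1)=0.$$
Suppose both are nontrivial. Since $P$ is free, $p_i=p^{m_i}$ with $p\neq1$ and $m_i\neq0$. The spectral theorem then gives $\rho(p)^{m_1m_2}=1$, contradicting faithfulness. ∎

The next result is our counterpart of the pointwise description of real structures in [GKS, Theorem 3.2].

**Theorem 4.4.** *Let $\rho,\rho'$ be marked, and let $T:L^2(X;K_\rho)\to L^2(X;K_{\rho'})$ be a unitary such that*
$$TV_\rho(D)T^*\subset V_{\rho'}(\mathcal W),\qquad T^*V_{\rho'}(D)T\subset V_\rho(\mathcal W).$$
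*Then $T=V_{\rho'}(w)(1\otimes u)$ for some $w\in\mathcal W$ and some unitary $u\in\mathrm{Hom}_P(\rho,\rho')$.*

*Proof.* For $d\in D$, define $d'\in\mathcal W$ by $TV_\rho(d)T^*=V_{\rho'}(d')$. Given a partition of $X$ into nonempty clopen sets $U_1,U_2$, put
$$U_i'=\bigcup_{d\in D_{U_i}}\operatorname{supp}d'.$$
By Lemma 2.3, the ranges of $V_\rho(d)-1$, for $d\in D_{U_i}$, span a dense subspace of $L^2(U_i;K_\rho)$. Thus $T$ maps this space into $L^2(U_i';K_{\rho'})$. The sets $U_1',U_2'$ are a.e. disjoint by Lemma 4.3. Since $T$ is onto, $T1_{U_i}T^*=1_{U_i'}$.

It follows that $TL^\infty(X)T^*\subset L^\infty(X)$, and equality holds by symmetry. The resulting automorphism of $L^\infty(X)$ comes from a nonsingular automorphism $h$ of $X$. Then $V_{\rho'}(h)^{-1}T$ intertwines the multiplication operators, so it is a measurable field of unitaries
$$r(x):K_\rho\to K_{\rho'}.$$

Conjugating $V_\rho(d_p)$ by $r$ gives a decomposable element of $V_{\rho'}(\mathcal W)$. By (2.2), its fibers lie in $\rho'(P)$. Since $d_p$ takes only the values $p^{\pm1}$, we obtain $r(x)\rho(P)r(x)^*\subset\rho'(P)$ a.e. Conjugating $V_{\rho'}(h^{-1}d_ph)$ by $r^*$ gives the reverse inclusion. Hence, for almost every $x$, there is $\alpha_x\in\mathrm{Aut}(P)$ with
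$$r(x)\rho(p)r(x)^*=\rho'(\alpha_x(p))\qquad(p\in P).$$

By Lemma 4.2(3), $\alpha_x$ is conjugation by a unique $b(x)\in P$. The function $b$ is measurable, since each of its level sets is defined by countably many measurable conditions. Put $u(x)=\rho'(b(x))^{-1}r(x)$. Each $u(x)$ intertwines $\rho$ and $\rho'$, and the field $u$ still conjugates $V_\rho(D)$ into $V_{\rho'}(\mathcal W)$.

For $s\in S$, the operator $uV_\rho(s)u^*V_{\rho'}(s)^{-1}$ is therefore a decomposable element of $V_{\rho'}(\mathcal W)$. Its fibers satisfy
$$u(x)u(s^{-1}x)^*\in\rho'(P)\cap\rho'(P)'=\{1\},$$
because $\rho'$ is faithful and $P$ has trivial center. By ergodicity $u$ is constant, and we take $w=hb$. ∎

## 5. Groups with free subgroups

We begin with the free group itself. The argument is a standard matrix trick; compare [OS] and [T].

**Lemma 5.1.** *$F_2$ is wild.*

*Proof.* Replacing a group by its full $C^*$-algebra, we may assume that $A$ is a $C^*$-algebra. Let $a_1,a_2,\dots$ be dense in its unit ball. Given $\sigma$ on $K$, define on $\ell^2\otimes K$
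$$k=\sum_{n\ge1}4^{-n}\big(e_{n,n+1}\otimes1+e_{n,n+2}\otimes\sigma(a_n)\big),$$
where the $e_{m,n}$ are matrix units. Let the two generators of $F_2$ act by $\sum_n e^{i/n}e_{n,n}\otimes1$ and by $\exp i(k+k^*)$.

An intertwiner for the first generator is a diagonal operator $(t_n)$. Since $\|k+k^*\|<\pi$, it intertwines the second generators if and only if it intertwines the operators $k+k^*$. The entries $(n,n+1)$ force all $t_n$ to be equal, and the entries $(n,n+2)$ force their common value to intertwine $\sigma$ and $\sigma'$. The converse is clear. ∎

Now let $G$ be a countable group containing $F_2$. It contains a free group $M_0$ of infinite rank, and we choose a surjection $M_0\to D$. By Zorn's lemma, this extends to a homomorphism
$$\theta:M\to\mathcal W,\qquad M_0\subset M\subset G,$$
which cannot be extended to any larger subgroup of $G$. By (a), $\theta(L)\supset D$ for every subgroup $L$ of finite index in $M$.

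**Lemma 5.2.** *Let $g\in G$ and $w\in\mathcal W$. Suppose that $L$ and $gLg^{-1}$ are both subgroups of finite index in $M$, and that*
$$\theta(glg^{-1})=w\,\theta(l)\,w^{-1}\qquad(l\in L).$$
*Then $g\in M$.*

*Proof.* Let $C\subset G\times\mathcal W$ be the set of all pairs $(g,w)$ for which such an $L$ exists. It contains the graph of $\theta$. It is also a subgroup. Indeed, if $L$ serves for $(g,w)$ and $L'$ for $(g',w')$, then $gLg^{-1}$ serves for $(g,w)^{-1}$, and $L'\cap g'^{-1}Lg'$ serves for $(gg',ww')$.

If $(1,w)\in C$, then $w$ centralizes $D$. By Lemma 2.3, $V_\tau(w)$ is scalar, so $w=1$ by (2.2) and Lemma 4.2(2). Thus $C$ is the graph of a homomorphism extending $\theta$. By maximality, it is the graph of $\theta$. ∎

For a nonzero representation $\sigma$ of $F_2$ on $K$, set
$$\rho=\tau\otimes(\sigma\circ q),\qquad \pi=V_\rho\circ\theta,\qquad \Pi_\sigma=\mathrm{Ind}_M^G\,\pi .$$
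Fixing coset representatives realizes $\Pi_\sigma$ on $\mathcal E\otimes K$, where
$$\mathcal E=\ell^2(G/M)\otimes L^2(X)\otimes\mathbb C^2.$$
The construction respects direct sums, and it is continuous in $\sigma$ by dominated convergence.

**Theorem 5.3.** *The representations $\Pi_\sigma$ satisfy (1.1). Consequently, every countable group containing $F_2$ is wild.*

*Proof.* By passing to $\sigma\oplus\sigma'$, it suffices to prove that $\Pi=\Pi_\sigma$ has commutant $1\otimes\sigma(F_2)'$. One inclusion is clear.

Let $J$ be the isometric embedding of the space of $\pi$ as the fiber over the trivial coset. Then
$$\Pi(m)J=J\pi(m)\quad(m\in M),\qquad \sum_{Mg\in M\backslash G}\Pi(g)^*JJ^*\Pi(g)=1.$$
Given $T\in\Pi(G)'$, put $T_g=J^*\Pi(g)TJ$. For $m,m'\in M$ we have
$$T_{mgm'}=\pi(m)\,T_g\,\pi(m'). \tag{5.4}$$
Hence $E_g=T_g^*T_g$ depends only on the coset $Mg$, and
$$E_{gm}=\pi(m)^*E_g\,\pi(m),\qquad \sum_{Mg\in M\backslash G}E_g=J^*T^*TJ\le\|T\|^2. \tag{5.5}$$

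Suppose that $T_g\ne0$. We claim that $g\in M$.

By (5.5), the distinct conjugates of $E_g$ under $\pi(M)\supset V_\rho(D)$ have bounded sum. Theorem 3.1 shows that $E_g$ commutes with $V_\rho(\mathcal W)$. So $E_{gm}=E_g\ne0$ for all $m\in M$. By (5.5) again, there are only finitely many cosets $Mgm$. This means that
$$L=M\cap g^{-1}Mg$$
has finite index in $M$.

The same argument applies to $(T_g)^*=(T^*)_{g^{-1}}$. It shows that $T_gT_g^*$ commutes with $V_\rho(\mathcal W)$, and that $gLg^{-1}$ has finite index in $M$.

Let $T_g=\Omega|T_g|$ be the polar decomposition. The initial and final projections of $\Omega$ lie in $V_\rho(\mathcal W)'$, which equals $1\otimes1\otimes\sigma(F_2)'$ by Lemmas 2.3 and 4.2. Thus $\Omega$ is a unitary from $L^2(X;K_{\rho_1})$ onto $L^2(X;K_{\rho_2})$, where $\rho_1,\rho_2$ are the marked representations associated with two subrepresentations of $\sigma$. By (5.4), $T_g\pi(l)=\pi(glg^{-1})T_g$ for $l\in L$. Therefore
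$$\Omega\,V_{\rho_1}(\theta(l))\,\Omega^*=V_{\rho_2}(\theta(glg^{-1}))\qquad(l\in L).$$

Both $\theta(L)$ and $\theta(gLg^{-1})$ contain $D$. Theorem 4.4 applies and gives $\Omega=V_{\rho_2}(w)(1\otimes u)$, with $u$ intertwining $\rho_1$ and $\rho_2$. Since $V_{\rho_2}$ is faithful,
$$w\,\theta(l)\,w^{-1}=\theta(glg^{-1})\qquad(l\in L).$$
The claim now follows from Lemma 5.2.

Consequently $TJ=JT_1$. By (5.4), $T_1$ commutes with $\pi(M)\supset V_\rho(D)$, so $T_1=1\otimes1\otimes t$ with $t\in\sigma(F_2)'$. The operators $T$ and $1\otimes t$ commute with $\Pi(G)$ and agree on the range of $J$, whose translates span the whole space. Hence they are equal.

This proves $F_2\prec G$, and Lemma 5.1 completes the proof. ∎

## 6. The three duals of linear groups

Unitary equivalence of irreducible representations is a Borel orbit equivalence relation of a Polish group. For such relations the Cantor–Bernstein theorem holds: if $\hat G\le\hat H$ and $\hat H\le\hat G$, then the two duals are Borel isomorphic [MR], [T]. Theorem 5.3 therefore gives

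**Corollary 6.1.** *Let $G$ be a countable group containing $F_2$. Then $\hat A\le\hat G$ for every separable $C^*$-algebra $A$. In particular, $G$ is representation universal, and $\hat G$ is Borel isomorphic to $\hat F_2$.*

To place this dual among the others, we use three known results.

- The dual of a countable group is standard if and only if the group is virtually abelian [G], [Th].
- The dual of a countable amenable group which is not virtually abelian is Borel isomorphic to that of the CAR algebra. The latter is $\le\hat A$ for every separable $C^*$-algebra $A$ not of type I [E], [T], [F].
- There are separable $C^*$-algebras $A,B$, not of type I, with $\hat B\not\le\hat A$ [L].

**Corollary 6.2.** *Let $G$ be a countably infinite linear group over any field. Then $\hat G$ is Borel isomorphic to*

1. *the real line, if $G$ is virtually abelian;*
2. *the dual of the CAR algebra, if $G$ is amenable but not virtually abelian;*
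3. *$\hat F_2$, if $G$ is nonamenable.*

*No two of these are Borel isomorphic.*

*Proof.* In the first case the dual is standard and uncountable. The second case was quoted above. In the third, $G$ has a finitely generated nonamenable subgroup. This contains $F_2$ by the Tits alternative [Ti], and Corollary 6.1 applies.

Only the first dual is standard. If the other two were isomorphic, Lupini's algebras would satisfy $\hat B\le\hat F_2\le\hat A$, a contradiction. ∎

The same classification holds in any class of countably infinite groups whose nonamenable members contain $F_2$.

Theorem 5.3 also has consequences for reducible representations.

**Corollary 6.3.** *Let $G$ be a countable group containing $F_2$, and let $\mathcal M$ be a von Neumann algebra with separable predual. Then $G$ has a representation generating $B(\ell^2)\,\bar\otimes\,\mathcal M$. If $\mathcal M$ is properly infinite, this algebra is isomorphic to $\mathcal M$.*

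*Proof.* Represent $\mathcal M$ faithfully on a separable space, and let $\sigma$ be the identity representation of a weakly dense separable unital $C^*$-subalgebra $A$. The relation $A\prec G$ obtained above has $\dim\mathcal E=\infty$, and gives a representation of $G$ with commutant $1\otimes\mathcal M'$. Take the commutant again. ∎

By contrast, the only finite factors generated by $SL_3(\mathbb Z)$ are matrix algebras and its own group factor [B].

## 7. Lamplighters and Burnside groups

In a wreath product, the lamps already supply the multiplication operators that we had to recover in Lemma 2.3. A measurable free subgroup is then enough. The idea of combining wreath products with the Gaboriau–Lyons theorem is due to Monod and Ozawa [MO], who used it for the unitarizability problem. We need two results.

- If $\Gamma$ is countable and nonamenable, the Bernoulli space $(Z,\nu)=[0,1]^\Gamma$ carries an essentially free, ergodic, measure-preserving action of $F_2=\langle a,b\rangle$ whose orbits lie in those of $\Gamma$ [GL]. Without changing its orbits, one can arrange that $a$ acts ergodically [MT].
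- If a countable group acts nonsingularly on a standard measure space, with no absolutely continuous invariant probability measure, then the translates of some single set generate the $\sigma$-algebra modulo null sets [K].

**Theorem 7.1.** *Let $\Lambda$ be a nontrivial countable abelian group and $\Gamma$ a countable group. The following are equivalent: $\Lambda\wr\Gamma$ is wild; $\Lambda\wr\Gamma$ is representation universal; $\Gamma$ is nonamenable.*

*Proof.* Wild groups are universal. If $\Gamma$ is amenable, so is $\Lambda\wr\Gamma$, and it is not universal by §6.

Suppose that $\Gamma$ is nonamenable, and take the action above. After discarding a null set, both groups act freely on $Z$. Define $\kappa(f,z)\in\Gamma$ by $f\cdot z=\kappa(f,z)z$. Then
$$f(\gamma,z)=\big(\gamma\,\kappa(f,z)^{-1},\ f\cdot z\big)$$
is a measure-preserving action of $F_2$ on $\Gamma\times Z$, commuting with left translation by $\Gamma$. Distinct points of an orbit have distinct first coordinates. Choosing the earliest in an enumeration of $\Gamma$ gives a Borel fundamental domain.

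The subgroup $F=\langle a,\,bab^{-1},\,b^2ab^{-2}\rangle$ is free of rank three and has infinite index in $F_2$. Hence
$$Y=F\backslash(\Gamma\times Z)$$
is a standard space with an infinite, $\sigma$-finite, $\Gamma$-invariant measure. The action of $\Gamma$ on $Y$ is ergodic, since its invariant functions are the $F$-invariant functions on $Z$. It therefore has no absolutely continuous invariant probability measure. Choose $B\subset Y$ whose translates generate the $\sigma$-algebra.

Let $q:F\to F_2$ be a surjection killing $a$. Given a representation $\sigma$ of $F_2$ on $K$, consider the functions
$$\xi:\Gamma\times Z\to K,\qquad \xi(f\omega)=\sigma(q(f))\,\xi(\omega)\quad(f\in F),$$
whose norm is square-integrable over $Y$. A fundamental domain identifies this space with $L^2(Y)\otimes K$. Let $\Gamma$ act by left translation. Fix a nontrivial character $\chi$ of $\Lambda$, and let the lamp $\lambda$ at the site $\gamma$ act as $\chi(\lambda)$ on $\gamma B$ and as $1$ elsewhere. This defines a representation $\Pi_\sigma$ of $\Lambda\wr\Gamma$, continuous in $\sigma$ and compatible with direct sums.

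The lamps generate $L^\infty(Y)$. An operator commuting with $\Pi_\sigma$ is therefore a bounded field $T(\gamma,z)$ satisfying
$$T(f\omega)=\sigma(q(f))\,T(\omega)\,\sigma(q(f))^{-1}\qquad(f\in F).$$
It is independent of $\gamma$, because it commutes with $\Gamma$. It is then invariant under $a$, hence constant, and its value lies in $\sigma(F_2)'$. Conversely, every such constant field commutes with $\Pi_\sigma$. Thus $F_2\prec\Lambda\wr\Gamma$, and Lemma 5.1 applies. ∎

**Corollary 7.2.** *For $m\ge3$ and odd $n\ge665$, the free Burnside group $B(m,2n)$ is wild, and its dual is Borel isomorphic to $\hat F_2$.*

*Proof.* The group $B(2,n)$ is nonamenable [A], so $\mathbb Z_2\wr B(2,n)$ is wild. It has three generators and exponent dividing $2n$, and is therefore a quotient of $B(m,2n)$. Pulling representations back along a surjection preserves all intertwiners. ∎
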